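# A short proof of Lauret's diameter and eigenvalue estimates for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of Lauret [L] using only the Rayleigh principle, the inverse function theorem and textbook facts about compact Lie groups. The proof also determines the optimal index left open in [L] and gives Lauret's second theorem in a few lines. A final section, not needed for these proofs, establishes the eigenvalue–diameter conjecture of Eldredge, Gordina and Saloff-Coste.

## 1. Results and previous work

Let $G$ be a compact connected Lie group of dimension $m\ge1$, with Lie algebra $\mathfrak g$ and a fixed bi-invariant metric $g_0$. The norm $|\cdot|$, the distance $d_0$, and the words "unit" and "orthogonal" refer to $g_0$ unless another metric is named.

By the spectral theorem, every left-invariant metric $g=g_0(\Omega_g\,\cdot,\cdot)$ has an *adapted basis*. This is an orthonormal basis $X_1,\dots,X_m$ of $\mathfrak g$, with numbers $\sigma_1\ge\dots\ge\sigma_m>0$, such that the vectors $\sigma_iX_i$ are $g$-orthonormal. The $\sigma_i^2$ are the eigenvalues of $\Omega_g^{-1}$. Conversely, any such data define a left-invariant metric. Write
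$$D=\operatorname{diam}(G,g),\qquad \lambda=\lambda_1(G,g),\qquad \kappa=k_{\max}=1+\max_H\dim H,$$
where $H$ ranges over the proper closed subgroups of $G$.

**Theorem A (the main theorem).** *Let $G$ be non-abelian. There are constants $C_1,\dots,C_4>0$, depending only on $(G,g_0)$, such that every left-invariant metric satisfies*
$$\frac{C_1}{\sigma_2}\le D\le\frac{C_2}{\sigma_\kappa},\qquad C_3\,\sigma_\kappa^2\le\lambda\le C_4\,\sigma_2^2 .$$
*Moreover,*
$$\inf_g D\sigma_3=\inf_g\frac{\lambda}{\sigma_{\kappa-1}^2}=0,\qquad \sup_g D\sigma_{\kappa-1}=\sup_g\frac{\lambda}{\sigma_3^2}=\infty .$$
*Thus in none of the four inequalities can the index $2$ be raised or the index $\kappa$ be lowered.*

This is [L, Theorem 1.1] with $\sigma_3$ in place of $\sigma_4$. Since $\sigma_4\le\sigma_3$, it implies the original statement, which leaves the optimal index as "2 or 3".

**Theorem B** ([L, Theorem 1.3]). *Let $G$ be semisimple. Let $\mathfrak g=\mathfrak a\oplus\mathbb RY\oplus\mathfrak b$ be an orthogonal decomposition such that $\mathfrak a\oplus\mathbb RY$ generates the Lie algebra $\mathfrak g$ and $\mathfrak a$ does not. Put $k=\dim\mathfrak a+1$. Then $\lambda D^2$ is bounded on the set of metrics having an adapted basis with $X_1,\dots,X_{k-1}\in\mathfrak a$ and $X_k\in\mathbb RY$.*

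In [L], the eigenvalue inequalities defining this family are printed for $\Omega_g$, but the proof treats $\Omega_g^{-1}$, as above. The next theorem covers both readings, as well as Corollary 1.4 and Theorem 5.2 of [L].

**Theorem C** (conjectured in [EGS, (1.2)]). *For every compact connected Lie group $G$, the product $\lambda D^2$ is bounded over all left-invariant metrics.*

### Previous work

Li [Li] proved $\lambda D^2\ge\pi^2/4$ for compact homogeneous manifolds. For $\mathrm{SU}(2)$, the diameter bounds in Theorem A, and Theorem C, are due to Eldredge, Gordina and Saloff-Coste [EGS]. Lauret found explicit constants for $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$. Theorem C is classical for tori, and I recall that the authors of [EGS] later treated quotients of $\mathrm{SU}(2)\times\mathbb R^n$.

The simplest complete proof of the main theorem known to me is [L] combined with [ALN]. It compares $g$ with sub-Riemannian and degenerate metrics and describes spectra through the Peter–Weyl theorem. It invokes the theorems of Chow–Rashevskii, Li and Kuranishi, and a theorem excluding dense connected Lie subgroups.

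Its hardest step, $D\le C_2/\sigma_\kappa$, rests on the continuity of the sub-Riemannian diameter on a Grassmannian. That continuity is Condition 3.9 of [L]. It was supplied later by a convergence theorem of Antonelli, Le Donne and Nicolussi Golo [ALN]. I could not search the literature, so these comparisons, and the novelty claims below, are relative to the work I know.

### What is new

* **The continuity theorem is unnecessary.** Local boundedness suffices, and it follows from one application of the inverse function theorem (Lemma 3).
* **The other machinery is also removed.** None of the theorems just listed is assumed, and only Riemannian metrics appear.
* **The conclusions are stronger.** The optimal index is exactly $2$, answering [L, Question 3.6]. The constant $C_4$ is explicit, and equals $1$ when $g_0$ is minus the Killing form. Theorem C removes all restrictions from Theorem B.

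### Standard facts

We use the closed subgroup theorem and the following textbook facts (see [K, Chapter IV]).

* We have $\mathfrak g=\mathfrak z\oplus\mathfrak g'$, where $\mathfrak z$ is the centre and $\mathfrak g'=[\mathfrak g,\mathfrak g]$ is a direct sum of simple ideals. The commutator subgroup $G'$ is closed and connected, it has Lie algebra $\mathfrak g'$, and $G/G'$ is a torus.
* A maximal torus $T$, with Lie algebra $\mathfrak t$, has a dense one-parameter subgroup. The space $\mathfrak t^\perp$ is the direct sum of the root planes, which are pairwise non-isomorphic irreducible real $T$-modules.
* If $U$ is a neighbourhood of $e$ in a compact connected group, then $U^N$ is the whole group for some $N$.

Put $\ell(x)=d_g(e,x)$. Left invariance gives
$$\ell(xy)\le\ell(x)+\ell(y),\qquad \ell(x^{-1})=\ell(x),\qquad \ell(e^{X})\le\|X\|_g,\qquad D=\max\ell. \tag{1}$$

Integrals are taken against the Haar probability measure $\mu$, which is bi-invariant and proportional to the volume of $g$. By the Rayleigh principle, $\lambda$ is the largest constant such that
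$$\lambda\operatorname{Var}f\le\int\|\nabla f\|_g^2=\sum_i\sigma_i^2\int|X_if|^2 \tag{2}$$
for all smooth, or equivalently all Lipschitz, functions $f$. Here $Xf(x)=\frac{d}{dt}\big|_{0}f(xe^{tX})$ and
$$\operatorname{Var}f=\int\Big|f-\int f\Big|^2=\frac12\iint|f(x)-f(y)|^2 .$$
Summing over coordinates extends (2) to vector-valued $f$.

## 2. Three lemmas

The first lemma is Li's inequality with a smaller constant. Its proof is the standard translation argument for Poincaré inequalities on groups.

**Lemma 1.** $\lambda D^2\ge2$.

*Proof.* Join $e$ to $y$ by a geodesic $\gamma:[0,1]\to G$ of speed at most $D$. The curve $x\gamma$ has the same speed, so
$$|f(xy)-f(x)|^2\le D^2\int_0^1\|\nabla f\|_g^2(x\gamma(t))\,dt .$$
Integrating over $x$ and then over $y$ gives $2\operatorname{Var}f\le D^2\int\|\nabla f\|_g^2$. ∎

**Lemma 2.** *If $G$ is semisimple, every proper subalgebra $\mathfrak h\subset\mathfrak g$ lies in the Lie algebra of a proper closed subgroup.*

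*Proof.* If $\mathfrak h$ is not an ideal, take its normalizer $\{x:\operatorname{Ad}_x\mathfrak h=\mathfrak h\}$. If it is an ideal, then so is $\mathfrak h^\perp$, and hence $[\mathfrak h,\mathfrak h^\perp]=0$. In that case take $\{x:\operatorname{Ad}_xZ=Z\}$ for some nonzero $Z\in\mathfrak h^\perp$. This subgroup is proper because $\mathfrak z=0$. ∎

The third lemma uses the classical orbit argument of control theory (Chow; Jurdjevic–Sussmann [JS]), with the generators treated as additional variables.

**Lemma 3.** *Let $K\subset\mathfrak g^k$ be a compact set of tuples, each of which generates the Lie algebra $\mathfrak g$. There is a constant $L$ such that*
$$D\le L\max_i\|Y_i\|_g$$
*for every left-invariant metric $g$ and every $(Y_1,\dots,Y_k)\in K$.*

*Proof.* By compactness, it suffices to find an $L$ that works for all tuples $Y$ near a given $Y^0\in K$.

A *word* is an expression $w(Y)=e^{s_1Y_{i_1}}\cdots e^{s_rY_{i_r}}$ with real coefficients $s_j$, viewed as a function of $Y\in\mathfrak g^k$. Its *cost* is $c(w)=\sum|s_j|$. By (1),
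$$\ell(w(Y))\le c(w)\max_i\|Y_i\|_g .$$

Consider the span of all the vectors $\operatorname{Ad}_{w(Y^0)}Y^0_i$. It contains every $Y_i^0$. It is invariant under every $\operatorname{Ad}_{\exp(sY_i^0)}$, hence under every $\operatorname{ad}Y_i^0$. It therefore contains all iterated brackets of the $Y_i^0$, and so equals $\mathfrak g$.

Choose a basis $\operatorname{Ad}_{w_j(Y^0)}Y^0_{i_j}$, $1\le j\le m$, and put
$$F(Y,t)=\prod_{j=1}^m w_j(Y)\,e^{t_jY_{i_j}}\,w_j(Y)^{-1},\qquad t\in(-1,1)^m .$$
For each $t$ this is a word of cost at most $c=m+2\sum_j c(w_j)$.

The derivatives $\partial F/\partial t_j$ at $(Y^0,0)$ are the chosen basis vectors. Hence $(Y,t)\mapsto(Y,F(Y,t))$ has invertible differential there. By the inverse function theorem, its image contains a neighbourhood $V\times U$ of $(Y^0,e)$ in $\mathfrak g^k\times G$.

Take $N$ with $U^N=G$. For every $Y\in V$, each element of $G$ is then the value at $Y$ of a word of cost at most $Nc$. So $L=Nc$ works on $V$. ∎

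## 3. Proofs of Theorems A and B

### Proof of Theorem A

Since $G$ is non-abelian, $m\ge3$ and $2\le\kappa\le m$. Lemma 1 says that
$$(\lambda/\sigma_j^2)\,(D\sigma_j)^2\ge2\qquad\text{for every } j.$$
So the four statements below imply the other four, with $C_1=\sqrt{2/C_4}$ and $C_3=2/C_2^2$.

**(a) $D\le C_2/\sigma_\kappa$.** Any $\kappa$ linearly independent vectors generate $\mathfrak g$. For semisimple $G$, this follows from Lemma 2 and the definition of $\kappa$. Otherwise $G/G'$ is a nontrivial torus, so $G$ maps homomorphically onto a circle. The kernel has codimension one, so $\kappa=m$ and the vectors already span $\mathfrak g$.

Now apply Lemma 3 to the compact set of orthonormal $\kappa$-tuples:
$$D\le L\max_{i\le\kappa}\|X_i\|_g=L/\sigma_\kappa .$$

**(b) $\lambda\le C_4\sigma_2^2$.** For a unit vector $Z\in\mathfrak g'$, let $f(x)=\operatorname{Ad}_xZ$. The mean of $f$ is an $\operatorname{Ad}$-invariant vector of $\mathfrak g'$, hence zero. Thus $\operatorname{Var}f=1$. Also $X_if(x)=\operatorname{Ad}_x[X_i,Z]$, so (2) gives
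$$\lambda\le\sum_i\sigma_i^2\,|[X_i,Z]|^2. \tag{3}$$
Choose $Z$ so that the $\mathfrak g'$-component of $X_1$ is a multiple of $Z$. The term $i=1$ then vanishes. Hence (b) holds with $C_4=\max_{|Z|=1}\|\operatorname{ad}Z\|_{\mathrm{HS}}^2$, where HS denotes the Hilbert–Schmidt norm.

**(c) $\inf\lambda/\sigma_{\kappa-1}^2=0$.** This step is Lauret's argument without the representation theory. For a proper closed subgroup $H$, fix a nonconstant smooth function on $G/H$ and let $f$ be its pullback to $G$. Then $Xf=0$ for all $X\in\operatorname{Lie}H$. If $C_H$ denotes the $g_0$-Rayleigh quotient of $f$, then (2) gives
$$\lambda\le C_H\,\sigma_k^2\qquad\text{whenever }X_1,\dots,X_{k-1}\in\operatorname{Lie}H. \tag{4}$$
Take $H$ of dimension $\kappa-1$, and an orthonormal basis whose first $\kappa-1$ vectors span $\operatorname{Lie}H$. Set $\sigma_i=1$ for $i<\kappa$ and $\sigma_i=s\le1$ for $i\ge\kappa$. Then $\lambda/\sigma_{\kappa-1}^2\le C_Hs^2$, which tends to $0$ with $s$.

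**(d) $\inf D\sigma_3=0$.** We modify Lauret's example using a classical choice of two generators, in the manner of Auerbach and Kuranishi. Choose a unit vector $X_1\in\mathfrak t$ with $e^{\mathbb RX_1}$ dense in $T$. Choose a unit vector $X_2\in\mathfrak t^\perp$ with a nonzero component in every root plane.

Let $\Gamma$ be the group generated by $e^{\mathbb RX_1}$ and $e^{\mathbb RX_2}$. The Lie algebra of $\overline\Gamma$ contains $\mathfrak t$ and $X_2$, and is $T$-invariant. Since the root planes are irreducible and pairwise non-isomorphic, it contains all of them. Thus $\Gamma$ is dense in $G$.

Extend $X_1,X_2$ to an orthonormal basis. For $s\ge1$, let $g_s$ be the metric with $(\sigma_1,\dots,\sigma_m)=(s,s,1,\dots,1)$. Then $g_s\le g_0$.

Given $\varepsilon>0$, choose a finite set $E\subset\Gamma$ that is $\varepsilon$-dense for $d_0$. By (1), every point of $E$ is within $g_s$-distance $c_E/s$ of $e$, with $c_E$ independent of $s$. Therefore $D(g_s)\le\varepsilon+c_E/s$. So $D(g_s)\to0$ as $s\to\infty$, while $\sigma_3=1$.

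This completes the proof of the main theorem. ∎

### Proof of Theorem B

By Lemma 2, $\mathfrak a\subset\operatorname{Lie}H$ for some proper closed subgroup $H$. So (4) gives $\lambda\le C_H\sigma_k^2$. Fix one orthonormal basis of $\mathfrak a\oplus\mathbb RY$. Its vectors have $g$-norm at most $1/\sigma_k$, so Lemma 3, applied to this single tuple, gives $D\le L/\sigma_k$. Hence $\lambda D^2\le C_HL^2$. ∎

## 4. Supplement: proof of Theorem C

Nothing above depends on this section. The additional tool here is Brouwer's fixed point theorem. Step 1 is the concentration argument of Gromov and Milman [GM]. Step 3 borrows products of commutators from van der Waerden [W], and uses Brouwer's theorem as in Goto's proof of Yamabe's theorem [Go].

Suppose Theorem C fails. After rescaling, there are left-invariant metrics $g_n$ with $D(g_n)=1$ and $\lambda_n=\lambda(g_n)\to\infty$. Write $d_n$ for their distances and $\ell_n=d_n(e,\cdot)$.

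**Step 1. Every $a\in G$ is the limit of a sequence $a_n$ with $\ell_n(a_n)\to0$.**

Let $U_n$ be closed $d_0$-balls about $e$ whose radii tend to $0$ so slowly that $\mu(U_n)^2\lambda_n\to\infty$. Put $\rho_n=d_n(U_n,U_na)$. The function $f=d_n(U_n,\cdot)$ is $1$-Lipschitz for $d_n$, vanishes on $U_n$, and is at least $\rho_n$ on $U_na$. By (2),
$$\mu(U_n)^2\rho_n^2\le2\operatorname{Var}f\le2/\lambda_n,$$
so $\rho_n\to0$. Choose $u_n,v_n\in U_n$ with $d_n(u_n,v_na)=\rho_n$, and take $a_n=u_n^{-1}v_na$.

**Step 2. For each simple ideal $\mathfrak g_i$ of $\mathfrak g'$ there are vectors $Y_{i,n}\in\mathfrak g$ with $\|Y_{i,n}\|_{g_n}\to0$ whose $\mathfrak g_i$-components $Z_{i,n}$ are unit vectors.**

Apply (3) to $g_n$ with a fixed unit vector $Z\in\mathfrak g_i$. The bracket $[X,Z]$ depends only on the $\mathfrak g_i$-component of $X$. Hence one of the $g_n$-unit vectors $\sigma_jX_j$ has a $\mathfrak g_i$-component of norm at least $c\sqrt{\lambda_n}$, with $c>0$ independent of $n$. Divide that vector by the norm of this component.

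Passing to a subsequence, we may assume that $Z_{i,n}\to Z_i$ for every $i$, where $|Z_i|=1$.

**Step 3. $\max_{G'}\ell_n\to0$.**

We may assume $p=\dim G'>0$. Let $G_i$ be the connected subgroup with Lie algebra $\mathfrak g_i$. The span of the vectors $\operatorname{Ad}_aZ_i-Z_i$, $a\in G_i$, is the span of all differences of points in the orbit of $Z_i$. It is nonzero and $G_i$-invariant, so it equals $\mathfrak g_i$. We can therefore choose a basis of $\mathfrak g'$ of the form
$$\operatorname{Ad}_{a_j}Z_{i_j}-Z_{i_j},\qquad a_j\in G_{i_j},\quad 1\le j\le p .$$

Take $a_{j,n}\to a_j$ as in Step 1. Writing $[x,y]=xyx^{-1}y^{-1}$ for group elements, define maps $[-1,1]^p\to G'$ by
$$\Phi(t)=\prod_{j=1}^p\big[a_j,\,e^{t_jZ_{i_j}}\big],\qquad \Phi_n(t)=\prod_{j=1}^p\big[a_{j,n},\,e^{t_jY_{i_j,n}}\big].$$
By (1) and Steps 1 and 2, $\varepsilon_n:=\max_t\ell_n(\Phi_n(t))\to0$.

We claim that $\Phi_n\to\Phi$ uniformly for $d_0$, even though $|Y_{i,n}|$ may be unbounded. Bi-invariance gives
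$$d_0\big([a_{j,n},y],[a_j,y]\big)\le2d_0(a_{j,n},a_j)\qquad\text{for all }y\in G.$$
Also, $Y_{i,n}-Z_{i,n}$ commutes with $\mathfrak g_i$, so
$$\big[a_j,e^{t_jY_{i_j,n}}\big]=\big[a_j,e^{t_jZ_{i_j,n}}\big].$$
Since $Z_{i,n}\to Z_i$, the claim follows.

The partial derivatives of $\Phi$ at $0$ are the chosen basis of $\mathfrak g'$. So for small $\delta>0$, the map $\Phi$ sends a neighbourhood of $B=\{|t|\le2\delta\}$ diffeomorphically onto an open subset of $G'$. For large $n$, the map $h_n=\Phi^{-1}\circ\Phi_n$ is defined on $B$ and satisfies $|h_n(t)-t|\le\delta$.

If $|u|\le\delta$, then $t\mapsto t-h_n(t)+u$ maps $B$ continuously into itself. By Brouwer's theorem it has a fixed point $t$, and then $\Phi_n(t)=\Phi(u)$. Thus the image of $\Phi_n$ contains $U=\Phi(\{|u|\le\delta\})$, a neighbourhood of $e$ in $G'$ that does not depend on $n$. Taking $N$ with $U^N=G'$, we get $\max_{G'}\ell_n\le N\varepsilon_n\to0$.

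**Step 4. The torus quotient.**

Give $G/G'$ the flat metric induced by the quotient norm of $g_n$ on $\mathfrak g/\mathfrak g'$, and let $\Delta_n$ be its diameter. The projection from $G$ is $1$-Lipschitz, and one-parameter subgroups of $G/G'$ lift to one-parameter subgroups of the same speed. Hence
$$1=D(g_n)\le\Delta_n+\max_{G'}\ell_n. \tag{5}$$

It remains to show that $\Delta_n\to0$, which is the classical torus case. We may assume $q=\dim G/G'>0$. Let $v(r)$ be the Haar measure of a ball of radius $r$ in $G/G'$. The map $x\mapsto x^2$ has Jacobian $2^q$ and sends the $r$-ball about the identity onto the $2r$-ball. Therefore $v(2r)\le2^qv(r)$.

Put $r=\Delta_n/4$ and choose points $y,z\in G/G'$ at distance $4r$. The function
$$f=(2r-d(y,\cdot))_+-(2r-d(z,\cdot))_+$$
has mean zero, and $|f|\ge r$ on two disjoint $r$-balls. Almost everywhere, its gradient has norm at most $1$ on the two $2r$-balls and vanishes outside them. Applying (2) to its pullback to $G$ gives
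$$2\lambda_nr^2v(r)\le2v(2r),\qquad\text{so}\qquad\lambda_n\Delta_n^2\le2^{q+4}.$$
Hence $\Delta_n\to0$. Together with Step 3, this contradicts (5). ∎

## References

Apart from the textbook [K], these are cited for credit and comparison only. Bibliographic details are from memory.

* **[ALN]** G. Antonelli, E. Le Donne, S. Nicolussi Golo, *Lipschitz Carnot–Carathéodory structures and their limits*, J. Dyn. Control Syst. 29 (2023).
* **[EGS]** N. Eldredge, M. Gordina, L. Saloff-Coste, *Left-invariant geometries on SU(2) are uniformly doubling*, Geom. Funct. Anal. 28 (2018).
* **[GM]** M. Gromov, V. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math. 105 (1983).
* **[Go]** M. Goto, *On an arcwise connected subgroup of a Lie group*, Proc. Amer. Math. Soc. 20 (1969).
* **[JS]** V. Jurdjevic, H. Sussmann, *Control systems on Lie groups*, J. Differential Equations 12 (1972).
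* **[K]** A. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
* **[L]** E. A. Lauret, *Diameter and Laplace eigenvalue estimates for left-invariant metrics on compact Lie groups*, arXiv (2020); Potential Anal. 58 (2023).
* **[Li]** P. Li, *Eigenvalue estimates on homogeneous manifolds*, Comment. Math. Helv. 55 (1980).
* **[W]** B. L. van der Waerden, *Stetigkeitssätze für halbeinfache Liesche Gruppen*, Math. Z. 36 (1933).
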